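# Robust Kernel Persistence Diagrams in Polynomial Time, in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persistence diagrams of kernel density estimators resist outliers, but they are computed on a grid, at a cost exponential in the dimension $d$. We show that heavy-tailed kernels avoid this cost. For the inverse multiquadric and Cauchy kernels, among others, the whole diagram of $n$ points can be computed to relative accuracy $\varepsilon$ in time polynomial in $n$, $d$ and $1/\varepsilon$. The reason is that the estimator is nearly a maximum of polynomially many concave functions. The same fact lets us minimize non-convex robust losses globally: for the Cauchy and Geman–McClure losses, $B$ bits of the optimum take time polynomial in $n$, $d$ and $B$. One tail exponent $\kappa$ controls the running time and determines exactly which features can appear: degree $q$ can occur if and only if $\kappa>q+1$. In contrast, for the Epanechnikov kernel and the Hampel and Tukey losses, inverse-polynomial accuracy is NP-hard under randomized reductions.

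## 1 Introduction

A few stray points can ruin the persistence diagram of a point cloud. A common remedy is to filter space by the superlevel sets of a kernel density estimator (KDE) [9]. Vishwanath, Fukumizu, Kuriki and Sriperumbudur [22] strengthened this remedy by using the robust KDE of Kim and Scott [12]. This estimator reweights the data by minimizing a robust loss in a reproducing kernel Hilbert space (RKHS).

Their paper ends with two obstacles. The first is efficiency: the diagram is computed on a grid with exponentially many cells in $d$. The second is non-convexity: most of their theory needs a convex loss, and for other losses the reweighting iteration need not reach a global minimum.

Existing ways around the grid give up accuracy or polynomial time. Weighted Rips filtrations [1, 3, 18] approximate the target only up to constant factors, which, as noted in [23], rules out valid inference for it. Carlsson and Carlsson [4] pose the computation of KDE superlevel sets as a central problem. For the Gaussian kernel, they use Legendre duality to obtain a homotopy-equivalent shape, which they then sample.

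Even the highest point of the diagram, the maximum of the KDE, has been difficult to compute. Extending Lee et al. [13], Luo, Musco and Widdershoven [14] approximate it in time $2^{\tilde O(\log^3 n/\varepsilon^2)}$, after a random projection, for several kernels including the Cauchy kernel. For heavy tails, Shenmaier's approximate centers [20] give $n^{\mathrm{poly}(1/\varepsilon)}$. Both bounds are exponential in $1/\varepsilon$, whereas statistical accuracy calls for $\varepsilon\ll n^{-1/2}$. The authors of [14] prove that accuracy $1/n$ is NP-hard for the box kernel, and ask whether any natural kernel admits a polynomial-time algorithm.

**Contributions.**

1. We prove that a heavy-tailed kernel sum is nearly a maximum of polynomially many concave functions (Theorem 4.1), and we determine the homological degrees it can exhibit (Theorem 4.2).
2. We compute its entire persistence diagram in fully polynomial time (Theorem 4.4). To our knowledge, this is the first such algorithm for any kernel in unrestricted dimension.
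3. We find its global maximum in polynomial time (Theorem 4.5). This answers the question of [14], and computes the robust KDE for non-convex losses such as the Cauchy loss.
4. We show that this is impossible for the usual compactly supported profiles, unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Theorem 4.7).

**Definitions and Notations.** The data are points $y_1,\dots,y_n\in\mathbb R^d$ with probability weights $w_i$. Their convex hull is $Q$, and its diameter is $\Delta$. For a nonincreasing *profile* $k$, the filter function is
$$F(x)=\sum_{i=1}^n w_i\,k(|x-y_i|^2).$$
We rescale the bandwidth to $1$. If $k\ge0$, then $F$ is a weighted KDE, up to normalization. In general, $R=k(0)-F$ is the empirical risk of the loss $\rho(z)=k(0)-k(z^2)$.

Running times count real arithmetic operations and evaluations of the profile, with standard linear algebra as a polynomial-time primitive. Constants $C,c>0$ may depend on $k$, but constants in the exponents $O(\kappa)$ and $O(\kappa^2)$ are absolute. After $O(n^2d)$ operations we may pass to the affine span of the data, so we assume $d<n$ when designing algorithms.

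## 2 Persistent Homology: Preliminaries

**Persistence Diagrams.** We take homology over a fixed finite field. The diagram $\mathrm{Dgm}(F)$ records the levels at which classes of $\{F\ge a\}$ are born and die as $a$ decreases. We write $W_\infty$ for the bottleneck distance and $\tilde H_q$ for reduced homology.

Moving a point straight toward its projection on $Q$ does not increase its distance to any $y_i$. Hence $\{F\ge a\}$ deformation retracts onto $\{F\ge a\}\cap Q$, compatibly for all $a$. It therefore suffices to study $F$ on $Q$.

**Proposition 2.1** (Stability [5]). *For continuous functions $f,f'$ on $Q$, we have $W_\infty(\mathrm{Dgm}(f),\mathrm{Dgm}(f'))\le\|f-f'\|_\infty$. The same holds for two monotone functions on the simplices of a finite complex.*

**Proposition 2.2** (Nerve theorem [2]). *Let $F_1,\dots,F_M$ be continuous concave functions on $Q$. Give each simplex $J\subseteq\{1,\dots,M\}$ the value*
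$$\mathrm{val}(J)=\max_{x\in Q}\ \min_{j\in J}F_j(x).$$
*The complexes $\{J:\mathrm{val}(J)\ge a\}$ have the same persistent homology as the superlevel sets of $\max_jF_j$ on $Q$.*

## 3 Concave Charts for Heavy-Tailed Filter Functions

Write $g=-k'$. We use the following assumptions.

- $(\mathcal A1)$ $k$ is smooth on $[0,\infty)$, with $g>0$ and $k''>0$.
- $(\mathcal A2)$ For some $\kappa\ge1$ and all $t$, $\ 2t\,k''(t)\le\kappa\,g(t)$.
- $(\mathcal A3)$ $k$, $g$ and $g^{-1}$ can be evaluated, and $k''(t)\ge c(2+t)^{-C}$.

In terms of the weight function $\varphi(z)=\rho'(z)/z$ of [22], $(\mathcal A2)$ says that $z^\kappa\varphi(z)$ is nondecreasing. The loss is convex exactly when $\kappa=1$ is admissible. Assumption $(\mathcal A3)$ is needed only for running times.

| $k(t)$ | Name | Least $\kappa$ |
|---|---|---|
| $(1+t)^{-\beta}$ | inverse multiquadric kernel | $2\beta+2$ |
| $(1+t)^{-1}$ | Cauchy kernel, Geman–McClure loss | $4$ |
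| $-\log(1+t)$ | Cauchy loss | $2$ |
| $-(1+t)^{\alpha/2}$, $0<\alpha<1$ | non-convex Charbonnier loss | $2-\alpha$ |

With $t_i=|x-y_i|^2$, define
$$S(x)=\sum_i w_i\,g(t_i),\qquad V(x)=\sum_i w_i(1+t_i)\,g(t_i).$$
Then
$$\nabla^2F(x)=2S(x)\,\big(A(x)-I\big),\qquad A(x)\succeq0,\quad \operatorname{tr}A(x)\le\kappa, \tag{1}$$
where $A(x)=\frac{2}{S(x)}\sum_iw_ik''(t_i)(x-y_i)(x-y_i)^\top$.

So at any one point, $F$ is concave in all but $\kappa$ directions. With a fixed set of bad directions, one could discretize them, as in low-rank quadratic programming [21]. Here they move with $x$. Even a single kernel fails to be concave along every ray from its center. We therefore also discretize the total weight $S(x)$, and we read off the bad directions from a few data points.

We start from the half-quadratic representation [10] that underlies iterative reweighting. For $s$ in the range of $g$, put $\tau=g^{-1}(s)$ and $h(s)=k(\tau)+s\tau$. Convexity of $k$ gives
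$$k(t)\ge h(s)-st,\ \text{ with equality if }s=g(t),\qquad\text{and}\qquad h''(s)=-1/k''(\tau). \tag{2}$$

**Definition 3.1.** Fix $\varepsilon\in(0,1)$. A *chart* $j=(o,E,S,b)$ consists of the following.

- A data point $o$. Let $u_i=(y_i-o)/|y_i-o|$, with $u_i=0$ if $y_i=o$.
- A subspace $E$ spanned by at most $C_0\kappa$ of the $u_i$, where $C_0$ is an absolute constant. Its orthogonal projection is $\Pi_E$.
- A number $S=g(\Delta^2)(1+\varepsilon/2)^l\le2g(0)$, for an integer $l\ge0$.
- A grid point $b\in E$. We use one cubical grid for each $\ell\in\{1,2,4,\dots\}$ with $\ell\le2\max(1,\Delta)$. That grid approximates the ball of radius $\ell$ in $E$ to within $\ell\sqrt{\varepsilon/(128\kappa)}$.

Let $\mathcal C_j$ be the compact convex set of $s\in\mathbb R^n$ satisfying
$$g(\Delta^2+1)\le s_i\le g\big(\tfrac14|y_i-o|^2\big),\qquad \sum_iw_is_i\le S,$$
$$\sum_iw_is_i\langle e,u_i\rangle^2\le\frac{S}{16\kappa}\quad\text{for all unit vectors }e\perp E.$$
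We keep only the charts for which $\mathcal C_j$ contains the constant vector with entries $g(\Delta^2)$. For these, set
$$\Psi_j(x,s)=\sum_iw_i\big[h(s_i)-s_i|x-y_i|^2\big]-\Big(S-\sum_iw_is_i\Big)|x-o|^2-8\kappa S\,|\Pi_E(x-o)-b|^2,$$
and $F_j(x)=\max_{s\in\mathcal C_j}\Psi_j(x,s)$.

## 4 Theoretical Analysis of Heavy-Tailed Persistence Diagrams

Section 4.1 describes the shape of $F$, Section 4.2 turns this description into algorithms, and Section 4.3 gives the hardness result. All proofs are in Appendix A.

### 4.1 Structure of the filter function

**Theorem 4.1.** *Assume $(\mathcal A1)$–$(\mathcal A2)$. The number of charts is at most $C(2n/\varepsilon)^{O(\kappa)}\log^2(2+\Delta)$. For every chart, $\Psi_j(x,s)+\frac S2|x|^2$ is jointly concave on $\mathbb R^d\times\mathcal C_j$. In particular, $F_j+\frac S2|x|^2$ is concave. For every $x\in Q$,*
$$F(x)-\varepsilon V(x)\ \le\ \max_jF_j(x)\ \le\ F(x).$$
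*The lower bound is attained by a chart with $S\ge S(x)$.*

The next result limits the homological degrees that need to be computed. Its vanishing half is the classical Morse-theoretic argument for $p$-plurisubharmonic functions; see [11].

**Theorem 4.2.** *Assume $(\mathcal A1)$, let $\kappa^*=\sup_t2tk''(t)/g(t)$, and let $q\ge0$. Then $\tilde H_q(\{F>a\})=0$ for all dimensions, all weighted data sets and all levels $a$ if and only if $\kappa^*\le q+1$.*

**Remark 4.3.** (i) The kernel $(1+t)^{-1/2}$ detects clusters and loops but never a void. The Cauchy kernel also detects voids, and nothing of higher degree.

(ii) The tail need only be matched to the *intrinsic* dimension. Suppose $P$ is supported on a compact set $X$, and gives mass comparable to $r^m$ to balls of radius $r\le\operatorname{diam}X$ centered in $X$. Use the kernel $(1+t/\sigma^2)^{-\beta}$ with $2\beta>m$. Summing over dyadic shells shows that the population filter function is comparable to
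$$\sigma^{2\beta}\big(\sigma+\operatorname{dist}(x,X)\big)^{m-2\beta}$$
whenever $\sigma+\operatorname{dist}(x,X)\le\operatorname{diam}X$. Corrupting a fraction $\pi$ of the mass changes the function by at most $\pi$. So, at scales above $\sigma$ and levels well above $\pi$, its superlevel sets interleave with the offsets of $X$ up to constant factors. The kernel need not be integrable over $\mathbb R^d$.

### 4.2 Computing the diagram and the robust estimator

**Theorem 4.4.** *Assume $(\mathcal A1)$–$(\mathcal A3)$ and $k>0$. A deterministic algorithm outputs a diagram $\mathbf D$ with*
$$W_\infty\big(\mathbf D,\mathrm{Dgm}(\log F)\big)\le\varepsilon\quad\text{in every homological degree},$$
*in time $O(n^2d)+C(2n/\varepsilon)^{O(\kappa^2)}\log^{O(\kappa)}(2+\Delta)$.*

Since $F\le k(0)$, this also approximates $\mathrm{Dgm}(F)$ to within $O(\varepsilon k(0))$.

**Theorem 4.5.** *(a) Assume $(\mathcal A1)$–$(\mathcal A3)$. In time $O(n^2d)+C(2n/\varepsilon)^{O(\kappa)}\log^{O(1)}(2+\Delta)$, one can find $\hat x\in Q$ with*
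$$R(\hat x)\le(1+\varepsilon)\min R+\varepsilon g(0).$$
*If $k>0$, one can also ensure $F(\hat x)\ge(1-\varepsilon)\max F$.*

*(b) Let $g(t)$ be proportional to $(1+t)^{-\kappa/2}$ with $\kappa\ge2$, and let $w_i=1/n$. One can find $\hat x$ with $F(\hat x)\ge\max F-2^{-B}$ in time*
$$O(n^2d)+C\big(n+B+\log(2+\Delta)\big)^{O(\kappa)}.$$

**Remark 4.6.** (i) The algorithms use only inner products, so they apply to feature vectors $y_i=K_\sigma(\cdot,X_i)$ in an RKHS, where $\Delta^2\le4\|K_\sigma\|_\infty$. Then $R$ is the objective that defines the robust KDE in [12, 22]. Theorem 4.5 minimizes it globally for every loss in the table.

(ii) A point of $Q$ in the RKHS is a weighted KDE. If $K_\sigma$ is an inverse multiquadric kernel, Theorem 4.4 computes its diagram. Both steps of the method of [22] then run in polynomial time. Taking $\varepsilon=1/n$ in Theorem 4.4 makes the numerical error of the diagram negligible beside a confidence band of width $n^{-1/2}$.

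### 4.3 Compactly supported profiles

Call a nonincreasing profile $k:[0,\infty)\to[0,1]$ *hard-redescending* if it vanishes on $[1,\infty)$ and
$$k(1-u)=c_0u^p(1+O(u))\quad\text{as }u\downarrow0,$$
for some $c_0>0$ and some integer $p\ge1$. After rescaling, this covers the Epanechnikov kernel ($p=1$), the biweight kernel and Hampel loss ($p=2$), and the triweight kernel and Tukey loss ($p=3$).

**Theorem 4.7.** *Fix a hard-redescending profile. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no algorithm approximates $\max F$ to additive error $\varepsilon$ in time polynomial in $n$, $d$ and $1/\varepsilon$. This holds even for equal weights and $\Delta\le2$.*

The oldest connected component is born at level $\max F$, so the same hardness applies to the diagram in degree $0$. The Hampel loss is the one used in the experiments of [22]. Our hard instances are general Euclidean point sets; we do not claim that they are feature vectors of a prescribed kernel.

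## 5 Conclusion & Discussion

The exponential cost of kernel persistence diagrams is not inherent. Polynomial tails make both the diagram and the non-convex robust fit computable in polynomial time, while the usual compactly supported profiles make them NP-hard.

The exponents here are large, and we have not implemented the algorithms. Gaussian and Matérn kernels belong to neither class and are not treated. For non-convex losses we settle the computation of the robust KDE, not its sampling theory. We do not know whether the whole diagram, like its highest point, can be computed in time polynomial in $\log(1/\varepsilon)$.

---

# Supplementary Material

## A Proofs for Section 4

Assumption $(\mathcal A2)$ says that $t^{\kappa/2}g(t)$ is nondecreasing. In particular,
$$g(2t)\ge2^{-\kappa/2}g(t),\qquad g(\Delta^2)\ge c(2+\Delta)^{-\kappa}. \tag{A.1}$$

### A.1 Proof of Theorem 4.1

We use the following sparsification theorem [6]. For every matrix $Z$ and every $m\ge1$, there is a diagonal matrix $D$ with $O(m)$ nonzero entries such that
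$$\|(DZ)^\top DZ-Z^\top Z\|\le\tfrac14\big(\|Z\|^2+\|Z\|_F^2/m\big).$$

**Lemma A.1.** *Let $\Sigma=\sum_ip_iu_iu_i^\top$, where $p$ is a probability vector and $|u_i|\le1$. Let $0<\lambda\le1$. There is a subspace $E$, spanned by $O(1/\lambda)$ of the $u_i$, with $\langle e,\Sigma e\rangle\le\lambda$ for all unit vectors $e\perp E$.*

*Proof.* Let $Z$ have rows $\sqrt{p_i}\,u_i^\top(\Sigma+\lambda I)^{-1/2}$. Then $\|Z\|\le1$ and $\|Z\|_F^2\le1/\lambda$. Apply the theorem with $m=\lceil1/\lambda\rceil$, and let $E$ be spanned by the $u_i$ with $D_{ii}\ne0$.

For a unit vector $e\perp E$, the vector $f=(\Sigma+\lambda I)^{1/2}e$ satisfies $DZf=0$. Hence
$$\langle e,\Sigma e\rangle=|Zf|^2\le\tfrac12|f|^2=\tfrac12\big(\langle e,\Sigma e\rangle+\lambda\big).\qquad\square$$

**Number of charts.** There are $n$ choices of $o$ and $(2n)^{O(\kappa)}$ choices of $E$. By (A.1), there are at most $C\varepsilon^{-1}\log(2+\Delta)$ choices of $S$. There are $O(\log(2+\Delta))$ grids, each with $C(2/\varepsilon)^{O(\kappa)}$ points.

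**Concavity.** Expanding $|x-y_i|^2$ around $o$ cancels the products $s_i|x-o|^2$ and leaves
$$\Psi_j=\sum_iw_i\big[h(s_i)-s_i|y_i-o|^2+2s_i\langle x-o,y_i-o\rangle\big]-S|x-o|^2-8\kappa S|\Pi_E(x-o)-b|^2.$$
Let $\tau_i=g^{-1}(s_i)$. By (2), the second derivative in a direction $(\xi,\delta)$ equals
$$\sum_iw_i\Big[-\frac{\delta_i^2}{k''(\tau_i)}+4\delta_i\langle\xi,y_i-o\rangle\Big]-2S|\xi|^2-16\kappa S|\Pi_E\xi|^2.$$
Maximizing over $\delta_i$ bounds the bracket by $4k''(\tau_i)|y_i-o|^2\langle\xi,u_i\rangle^2$. On $\mathcal C_j$ we have $|y_i-o|^2\le4\tau_i$, so by $(\mathcal A2)$ this is at most $8\kappa s_i\langle\xi,u_i\rangle^2$.

Split $\xi$ into its components in $E^\perp$ and $E$. The two remaining constraints of $\mathcal C_j$ give
$$8\kappa\sum_iw_is_i\langle\xi,u_i\rangle^2\le16\kappa\Big(\frac{S}{16\kappa}|\xi-\Pi_E\xi|^2+S|\Pi_E\xi|^2\Big).$$
The second derivative is therefore at most $-S|\xi|^2$, which proves joint concavity. Maximizing over $s\in\mathcal C_j$ preserves concavity in $x$.

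**Upper bound.** By (2), the first sum in the definition of $\Psi_j$ is at most $F(x)$. The two subtracted terms are nonnegative on $\mathcal C_j$.

**Lower bound.** Fix $x\in Q$ and put $s_i=g(t_i)$. Choose a chart as follows.

- Let $o$ be a data point nearest to $x$. Then $|y_i-o|\le2|y_i-x|$, so $\frac14|y_i-o|^2\le t_i\le\Delta^2$.
- Choose $S$ with $S(x)\le S\le(1+\varepsilon/2)S(x)$.
- Choose $E$ by Lemma A.1, with $p_i=w_is_i/S(x)$ and $\lambda=1/(16\kappa)$. This fixes $C_0$.
- Let $\ell$ be the least power of two with $\ell\ge\max(1,|x-o|)$. Let $b$ be the point of the corresponding grid nearest to $\Pi_E(x-o)$.

Then $s\in\mathcal C_j$. Lowering every $s_i$ to $g(\Delta^2)$ preserves the constraints, so this chart is one of those kept. Equality holds in (2), and so
$$F(x)-\Psi_j(x,s)=\big(S-S(x)\big)|x-o|^2+8\kappa S|\Pi_E(x-o)-b|^2.$$
Since $o$ is nearest to $x$, we have $S(x)(1+|x-o|^2)\le V(x)$. The first term is thus at most $\varepsilon V(x)/2$. Using $\ell^2\le4(1+|x-o|^2)$, the second is at most
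$$16\kappa S(x)\cdot\frac{\varepsilon\ell^2}{128\kappa}\le\frac{\varepsilon V(x)}2.\qquad\square$$

### A.2 Proof of Theorem 4.2

Suppose $\kappa^*\le q+1$. For $\eta>0$ and a generic vector $v$, the function
$$G(x)=F(x)-\eta|x|^2+\langle v,x\rangle$$
is Morse, and its superlevel sets are compact. By (1), its Hessian is $2S(x)A(x)-2(S(x)+\eta)I$ with $\operatorname{tr}A(x)\le q+1$. It therefore has at most $q$ positive eigenvalues.

For a regular value $a'$, the space $\mathbb R^d$ is then obtained from $\{G\ge a'\}$, up to homotopy, by attaching cells of dimension at most $q$ [15]. So $H_{q+1}(\mathbb R^d,\{G\ge a'\})=0$. The exact sequence of the pair gives $\tilde H_q(\{G\ge a'\})=0$.

Now take a reduced $q$-cycle in $\{F>a\}$. On its compact support, $F\ge a+3\delta$ for some $\delta>0$. Choose $\eta$ small, and then $v$ small, so that $G\ge F-\delta$ on the support and $G\le F+\delta$ everywhere. For a regular value $a'\in(a+\delta,a+2\delta)$, the cycle lies in $\{G\ge a'\}\subseteq\{F>a\}$, and it bounds there.

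Conversely, suppose $2tk''(t)>(q+1)g(t)$ for some $t$. Give equal weights to the points $\pm\sqrt t\,e_1,\dots,\pm\sqrt t\,e_{q+1}$ in $\mathbb R^{q+1}$. Then $\nabla F(0)=0$ and
$$\nabla^2F(0)=\Big(\frac{4tk''(t)}{q+1}-2g(t)\Big)I\succ0.$$
For $a$ slightly above $F(0)$, the set $\{F>a\}$ contains a small sphere around $0$ but omits $0$. That sphere is nonzero in $\tilde H_q$. $\square$

### A.3 Proof of Theorem 4.4

**Simplex values.** Write $x=\sum_ip_iy_i$ with $p$ in the probability simplex. Then $\mathrm{val}(J)$ is the maximum of the concave function $\min_{j\in J}\Psi_j(x,s^{(j)})$ over $p$ and $s^{(j)}\in\mathcal C_j$.

Each $\mathcal C_j$ lies in $[0,g(0)]^n$ and contains the cube $[g(\Delta^2+1),g(\Delta^2)]^n$. By $(\mathcal A3)$, this cube has side at least $c(2+\Delta)^{-C}$. Separation from $\mathcal C_j$ requires only a top eigenvector, and the objective is bounded by a polynomial in $2+\Delta$.

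The ellipsoid method [8] therefore finds $\mathrm{val}(J)$, and a near-maximizer, to accuracy $\eta$. Its time is polynomial in $n$, $|J|$, $\log(2+\Delta)$ and $\log(1/\eta)$.

**Relative error.** For $t\ge1$, positivity of $k$ and (A.1) give
$$k(t)\ge k(t)-k(2t)\ge t\,g(2t)\ge2^{-\kappa/2}t\,g(t).$$
With compactness of $[0,1]$, this yields $(1+t)g(t)\le Ck(t)$ for all $t$. Hence
$$V\le CF. \tag{A.2}$$
Apply Theorem 4.1 with accuracy a small constant multiple of $\varepsilon$. The function $G=\max_jF_j$ then satisfies $|\log G-\log F|\le\varepsilon/2$ on $Q$. It also satisfies $G\ge a_0:=k(\Delta^2)/2$ there, and $a_0\ge c(2+\Delta)^{-\kappa}$ by (A.1).

**The complex.** By Proposition 2.2, the filtration by $\mathrm{val}$ has the persistent homology of $G$. Raising all values below $a_0$ to $a_0$ does not change this, since both filtrations are contractible at levels $a\le a_0$.

By Theorem 4.2, the diagram of $F$ is empty in degrees above $q_0=\max(0,\lceil\kappa\rceil-2)$. We output the empty diagram in those degrees. For the other degrees, only simplices with at most $q_0+2$ vertices are needed.

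Compute their raised values to accuracy $\varepsilon a_0/8$. Replace each value by the minimum over its faces, which makes the values monotone without increasing the error. Their logarithms are then correct to within $\varepsilon/2$.

The standard reduction algorithm [7] computes the resulting diagram in time cubic in the number of simplices. With $M$ charts, that number is at most $M^{O(\kappa)}$. Two applications of Proposition 2.1 give the error bound. $\square$

### A.4 Proof of Theorem 4.5

Let $x^*\in Q$ be a global maximizer of $F$.

**(a)** Use the charts for accuracy $\varepsilon/2$. Maximize each $F_j$ on $Q$ to accuracy $\varepsilon g(\Delta^2)/2\le\varepsilon V(x^*)/2$, and return the candidate with the largest value of $F$. Theorem 4.1 gives
$$F(\hat x)\ge F(x^*)-\varepsilon V(x^*).$$
Since $tg(t)\le k(0)-k(t)$, we have $V\le R+g(0)$, which proves the first claim. The second follows from (A.2) after rescaling $\varepsilon$.

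**(b)** We may take $g(t)=(1+t)^{-\kappa/2}$. Let $L(x)=(1+\min_i|x-y_i|^2)^{1/2}$, which is $1$-Lipschitz. Then
$$S(x)L(x)^2\le V(x)\le L(x)^{2-\kappa}\le1,\qquad S(x)\ge L(x)^{-\kappa}/n.$$

*Locating $x^*$.* Let $\eta\le1/2$ be a small constant, fixed below. Use the charts for $\varepsilon=\eta^2/(8n)$, and maximize each $F_j$ on $Q$ to accuracy $\varepsilon g(\Delta^2)$.

Consider the chart that attains the lower bound of Theorem 4.1 at $x^*$, and let $x_0$ be its computed maximizer. Both $x_0$ and $x^*$ are within $\varepsilon V(x^*)$ of optimal for $F_j$. Strong concavity at their midpoint gives
$$|x_0-x^*|^2\le8\varepsilon V(x^*)/S(x^*)\le\eta^2L(x^*)^2.$$
Hence $|x_0-x^*|\le2\eta L(x_0)$. We run the next two steps from every candidate and return the best result, so it suffices to analyze this $x_0$.

*Eliminating the concave directions.* Write $L=L(x_0)$, $S_0=S(x_0)$ and $R_i^2=1+|x_0-y_i|^2\ge L^2$. Extend $|x-y_i|^2$ to a polynomial on $\mathbb C^d$. On the complex ball of radius $L/4$ about $x_0$, it changes by at most $\frac9{16}R_i^2$. So $F$ is holomorphic on that ball, and
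$$\|D^3F\|\le C\sum_iw_iR_i^{-\kappa-1}\le CS_0/L.$$
Put $r=\theta L$ for a small constant $\theta$, and define
$$H(\zeta)=\frac{\nabla F(x_0+r\zeta)}{2S_0r}.$$
By (1), on the complex unit ball,
$$\|DH(\zeta)-(A(x_0)-I)\|\le\tfrac14.$$

The map $H$ vanishes at $\zeta^*=(x^*-x_0)/r$. Choose $\eta$ so that $|\zeta^*|\le1/(10(\kappa+2))$. Then $|H(0)|\le1/10$. Candidates that fail this last test are discarded.

Let $E'$ be spanned by the eigenvectors of $A(x_0)$ with eigenvalue above $1/4$. Then $\dim E'\le4\kappa$. Let $\Pi$ project onto its orthogonal complement, and write $\zeta=\zeta_1+\zeta_2$ with $\zeta_2=\Pi\zeta$. The map
$$\Gamma(\zeta)=\zeta_2+\Pi H(\zeta)$$
has derivative of norm at most $1/2$, and $|\Gamma(0)|\le1/10$. For each complex $\zeta_1$ with $|\zeta_1|\le1/2$, it is therefore a contraction of the ball $|\zeta_2|\le1/2$ into itself.

Let $z_N(\zeta_1)$ be its $N$-th iterate from $0$. This is holomorphic in $\zeta_1$ and lies within $2^{-N}$ of the unique fixed point. For $\zeta_1=\zeta_1^*$, that fixed point is $\zeta_2^*$.

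*Optimizing over the remaining directions.* The function
$$U(\zeta_1)=F\big(x_0+r(\zeta_1+z_N(\zeta_1))\big)-F(x_0)$$
is holomorphic for $|\zeta_1|<1/2$ and bounded by $CS_0r^2\le C$. It satisfies $U(\zeta_1^*)\ge F(x^*)-F(x_0)-C2^{-N}$.

By Cauchy's estimates on complex lines, its Taylor polynomial of degree $N$ approximates it within $C2^{-N}$ on $|\zeta_1|\le1/4$. That polynomial is computed by $N$ rounds of arithmetic on truncated power series in at most $4\kappa$ variables.

Renegar's algorithm [19] maximizes it over the real ball of radius $1/4$, to accuracy $2^{-N}$, in time $CN^{O(\kappa)}$. Taking $N=B+C$ gives the required point. $\square$

### A.5 Proof of Theorem 4.7

We reduce from computing the clique number $\omega$ of a graph with at least one edge. Take one variable for each vertex and each edge, $D$ in all. We may assume that $D$ is large. Following Nesterov [17], define
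$$H(v)=\sum_{\text{edges }ij}v_iv_jv_{ij}.$$
Cauchy–Schwarz in the edge variables and the Motzkin–Straus theorem [16] give
$$\mu:=\max_{|v|=1}H(v)=\sqrt{\tfrac2{27}\big(1-\tfrac1\omega\big)}.$$
Different clique numbers give values of $\mu$ at least $cD^{-2}$ apart.

**A continuous model.** Let $v$ be standard Gaussian in $\mathbb R^D$, put $\tau=D^{-3}/2$, and define
$$G(z)=\mathbb E\Big[(1+\tau H(v))\,\big(2\langle z,v\rangle-|z|^2\big)_+^p\Big].$$
Write $z=r\theta$ with $|\theta|=1$. Let $\xi$ be a standard Gaussian scalar, and put $\phi_r(\xi)=(2r\xi-r^2)_+^p$. Since $H$ is a multilinear cubic,
$$\mathbb E\big[H(v)\mid\langle\theta,v\rangle=\xi\big]=H(\theta)(\xi^3-3\xi).$$
Therefore $G(z)=m_0(r)+\tau m_3(r)H(\theta)$, where
$$m_0(r)=\mathbb E\,\phi_r(\xi),\qquad m_3(r)=\mathbb E\big[(\xi^3-3\xi)\phi_r(\xi)\big]=\mathbb E\big[\xi\,\phi_r''(\xi)\big].$$
The last identity is Gaussian integration by parts. Here $\phi_r''$ is a nonzero positive measure on $[r/2,\infty)$, so $m_3(r)>0$. Consequently,
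$$\max G=\Lambda(\mu):=\max_{r>0}\big[m_0(r)+\tau\mu\,m_3(r)\big].$$

Both $m_0$ and $m_3$ are positive and continuous, do not depend on $D$, and tend to $0$ as $r\to0$ and $r\to\infty$. For large $D$, the maximizing $r$ thus lies in a fixed compact interval, on which $m_3\ge c$. It follows that different clique numbers give values of $\Lambda(\mu)$ at least $cD^{-5}$ apart. The possible values can be computed to accuracy $D^{-6}$ by one-dimensional numerical integration and search.

**Sampling.** On $\{|v|\le D\}$ we have $\tau|H|\le1/2$. Draw $v_1,\dots,v_n$ from the Gaussian law restricted to this ball and reweighted by $1+\tau H$. This is possible by rejection sampling. Put
$$\hat G(z)=\frac1n\sum_l\big(2\langle z,v_l\rangle-|z|^2\big)_+^p.$$
Since $H$ is odd and $(2\langle z,v\rangle-|z|^2)_+\le|v|^2$, Gaussian tail bounds give $\mathbb E\hat G=G+O(e^{-D})$ uniformly in $z$.

The summands are bounded by $D^{2p}$, have Lipschitz constant polynomial in $D$, and vanish for $|z|>2D$. Apply Hoeffding's inequality on a net of that ball. For $n$ a sufficiently large polynomial in $D$, this gives $\|\hat G-G\|_\infty\le D^{-6}$ with probability at least $0.99$.

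**The data.** Let $\gamma=D^{-p-4}$, and also require $n\ge\gamma^{-2p-4}D^6$. Define the unit vectors
$$y_l=\big(\gamma v_l,\ h_le_l\big)\in\mathbb R^D\times\mathbb R^n,\qquad h_l=\sqrt{1-\gamma^2|v_l|^2}.$$
For $x=(\gamma z,\chi)$,
$$1-|x-y_l|^2=\gamma^2\big(2\langle z,v_l\rangle-|z|^2\big)+2h_l\chi_l-|\chi|^2.$$
When $\chi=0$, the expansion of $k$ near $1$ gives
$$F(x)=c_0\gamma^{2p}\big(\hat G(z)+O(\gamma^2D^{2p+2})\big).$$

For general $\chi$, all but at most $\gamma^{-4}$ indices satisfy $|\chi_l|\le\gamma^2|\chi|$. For these indices, $2h_l\chi_l-|\chi|^2\le\gamma^4$. Since $k$ is nonincreasing and at most $1$,
$$F(x)\le\frac{\gamma^{-4}}n+c_0\gamma^{2p}\big(\hat G(z)+O(\gamma^2D^{2p+2})\big).$$
Our choices of $\gamma$ and $n$ now give
$$\max F=c_0\gamma^{2p}\big(\Lambda(\mu)+O(D^{-6})\big).$$
An approximation of $\max F$ to within $\gamma^{2p}D^{-6}$ therefore determines $\omega$. The number of points, their dimension and the inverse accuracy are all polynomial in $D$. $\square$
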